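\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs,hyperref}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\LN}{LiNbO$_3$}

\begin{document}

\title{Listening For Gravitational Waves Without Sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qubit-coupled high-overtone bulk acoustic resonators ($h$BARs) can search for GHz gravitational waves (GWs), but only a layer about one acoustic wavelength thick contributes to the signal. We show that this limitation disappears if the qubit reads out an electromagnetic mode of a piezoelectric target. The GW polarizes the whole crystal, which then converts gravitons to photons without a magnet. We construct a mode which exerts no force on the crystal surfaces, compute its coupling analytically, and bound the corrections from all phonon modes. For 0.4~kg of lithium niobate at 4~GHz, the sky-averaged squared coupling is more than $10^7$ times that of the proposed next-generation $h$BAR. It is also 70 times an upper bound, derived here, on any mode of any cavity in a 12~T solenoid of radius 5~cm. With a loss tangent at the measured level, and the qubit readout assumed for future $h$BARs, one device has a projected reach of $h_0 \approx 8 \times 10^{-23}$, a factor of 80 beyond an array of $10^3$ $h$BARs. A quality factor of $10^6$ would give $h_0 \approx 5 \times 10^{-24}$.
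\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A gravitational wave (GW) signal at GHz frequencies would point to new physics, e.g., light primordial black holes or the superradiant boson clouds around them~\cite{Aggarwal}. Two kinds of resonant detector have now placed limits in this band. The first converts the GW to phonons, following resonant bars~\cite{Weber} and bulk acoustic resonators~\cite{GoryachevTobar}. Linehan \textit{et al.}~\cite{Linehan} proposed counting these phonons with a superconducting qubit coupled to a high-overtone bulk acoustic resonator ($h$BAR). Omahen \textit{et al.}~\cite{Omahen} have since used such a device to constrain the GW amplitude to $h_0 < 5.5 \times 10^{-18}$ near 5~GHz, and they project $h_0 \approx 8 \times 10^{-22}$ for future devices. Related proposals use larger resonators for dark photon detection~\cite{Trickle}, optical phonons~\cite{Kahn}, or arrays of large crystals~\cite{GarciaBellido}.

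The second kind converts the GW to photons in a magnetized cavity, as in an axion haloscope~\cite{Berlin}. A reanalysis of CAPP data reached $h_0 \approx 3.9 \times 10^{-21}$ at 5.3~GHz~\cite{Kim}, and the GravNet collaboration plans a network of cavities in 9--12~T magnets~\cite{GravNet}.

The two approaches have opposite weaknesses. A crystal is very stiff, with elastic moduli of $\mathcal{O}(10^{11}\,\text{Pa})$, but its GHz phonons have micron wavelengths. Their overlap with a GW of centimeter wavelength cancels almost everywhere, which led Ref.~\cite{Linehan} to make the target as thin as possible. A cavity photon has the right wavelength, but the corresponding stiffness is $B_0^2$, only $\mathcal{O}(10^8\,\text{Pa})$ at 12~T. The magnet also makes it difficult to operate a qubit nearby.

In this work we show that a piezoelectric crystal combines the advantages of both. Such a crystal supports electromagnetic as well as acoustic waves~\cite{Kyame}. The electromagnetic waves carry a mechanical stress which is coherent over centimeters, and a GW couples to this stress. In lithium niobate (\LN) the coupling is that of a 210~T magnetic field. The same stress normally causes the mode to radiate sound from the crystal surfaces. We avoid this with a ``silent'' mode, whose field vanishes on every surface.

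Several ingredients are known. Weber pointed out that a GW polarizes a piezoelectric, and considered electrically stressed crystals as sources of GWs, which is the reverse of our process~\cite{Weber}. The free fall of detectors far above their mechanical resonances is discussed in Ref.~\cite{Ratzinger}. Reversing the crystal orientation periodically is the quasi-phase matching of nonlinear optics~\cite{Armstrong}, and qubits have counted cavity photons in dark photon searches~\cite{Dixit}. Graviton conversion in the atomic fields of a crystal was recently studied at X-ray frequencies~\cite{Xray}. To our knowledge, the use of silent modes for GW detection, their coupling (Eq.~\eqref{eq:K_main}), the bound on acoustic corrections (Eq.~\eqref{eq:error_main}), and the ceiling on magnetic conversion (Eq.~\eqref{eq:ceiling}) are new.

Section~\ref{sec:design} describes the detector, its mode, and its readout. Section~\ref{sec:performance} estimates the swap efficiency, losses, and detection threshold. In Sec.~\ref{sec:signals} we compute the GW signal and compare it with that of $h$BARs and haloscopes, and in Sec.~\ref{sec:discussion} we discuss limitations. The longer derivations are in the appendices. Equations are in Heaviside-Lorentz units with $\hbar = c = 1$, and numerical values are quoted in SI units.

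\section{Device Design and Operation}
\label{sec:design}

The detector is a closed superconducting cylinder filled with $N$ discs of \LN, each of radius $R$ and thickness $d$. The optic axis is along the cylinder axis, $\hat{\vec{z}}$, and every second disc is turned over. A tunable transmon on a separate, non-piezoelectric chip couples to the magnetic field at one end wall. We first give the equations governing this system (Sec.~\ref{subsec:architecture}), then the mode of interest (Sec.~\ref{subsec:modes}) and its readout (Sec.~\ref{subsec:readout}). Parameters are collected in Table~\ref{tab:parameters}.

\subsection{System Architecture}
\label{subsec:architecture}

We work in the transverse-traceless (TT) frame, where the spatial metric is $\delta^{ij} + h^{ij}$ and free masses stay at fixed coordinates. Let $\vec{u}$ be the displacement of the crystal and $s^{ij} = (\partial^i u^j + \partial^j u^i)/2$. The squared proper distance between nearby material points is $(\delta^{ij} + 2 s^{ij} + h^{ij})\,dx^i dx^j$, so the physical strain is
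\begin{align}
    s_\text{tot}^{ij} = s^{ij} + \tfrac{1}{2} h^{ij} \, .
\end{align}
By the equivalence principle, the crystal responds locally to this strain as it would in flat space. To second order in small quantities the Lagrangian is therefore
\begin{align}
    \mathcal{L} = {} & \tfrac{1}{2} \rho\, \dot{\vec{u}}^2 - \tfrac{1}{2}\, s_\text{tot}^{ij}\, C^{ijkl} s_\text{tot}^{kl} + E^k e^{kij} s_\text{tot}^{ij} \nonumber \\
    & + \tfrac{1}{2} E^i \varepsilon^{ij} E^j - \tfrac{1}{2} \vec{B}^2 \, ,
    \label{eq:lagrangian}
\end{align}
where $\rho$ is the mass density, $C$ the stiffness, $e$ the piezoelectric tensor, and $\varepsilon$ the permittivity at fixed strain.\footnote{We assume that the spontaneous polarization is screened, so there is no static macroscopic field, and $e$ is the measured, or ``proper,'' piezoelectric tensor~\cite{Vanderbilt}. Terms such as $hE^2$ are then of third order. The inertia of the optical phonons gives corrections of order $(\text{GHz}/\text{THz})^2$.} The stress is
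\begin{align}
    \sigma^{ij} = C^{ijkl} s_\text{tot}^{kl} - e^{kij} E^k \, ,
    \label{eq:stress}
\end{align}
and the equation of motion is $\rho\, \ddot{u}^i = \partial^j \sigma^{ij}$. The disc surfaces are stress-free, and the tangential electric field vanishes on the walls.

For a long-wavelength GW, the substitution $u'^i = u^i + h^{ij} x^j / 2$ removes $h$ from $s_\text{tot}$ and produces the tidal force density $\rho\, \ddot{h}^{ij} x^j / 2$. This is the force used in Refs.~\cite{Linehan,Omahen}, so Eq.~\eqref{eq:lagrangian} contains the same physics.

\LN{} has point group $3m$, with $\varepsilon = \text{diag}(\varepsilon_\perp, \varepsilon_\perp, \varepsilon_\parallel)$. The nonzero components of $e^{kij} = e^{kji}$ are
\begin{align}
    & e^{xxz} = e^{yyz} = e_{15} \, , \quad e^{zxx} = e^{zyy} = e_{31} \, , \nonumber \\
    & e^{yyy} = - e^{yxx} = - e^{xxy} = e_{22} \, , \quad e^{zzz} = e_{33} \, .
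    \label{eq:e_tensor}
\end{align}
Rotating a disc by $\pi$ about $\hat{\vec{x}}$ reverses all of these and leaves $C$ and $\varepsilon$ unchanged. The stack is thus a uniform dielectric in which $e$ alternates in sign.

\subsection{Silent Modes}
\label{subsec:modes}

An electromagnetic mode oscillates far too quickly for sound to cross one of its wavelengths, so inertia holds the lattice in place. We therefore begin with $\vec{u} = 0$, an approximation controlled in App.~\ref{app:acoustic}. The mode we use is TE$_{01N}$,
\begin{align}
    \vec{E}_0 & = J_1\!\left( \frac{j r}{R} \right) \sin\!\left( \frac{\pi z}{d} \right) \hat{\bm{\phi}} \, , \quad 0 < z < N d \, , \label{eq:mode} \\
    \varepsilon_\perp \omega_\text{c}^2 & = \left( \frac{j}{R} \right)^2 + \left( \frac{\pi}{d} \right)^2 \, , \label{eq:dispersion}
\end{align}
where $j = 3.832$ is the first positive zero of $J_1$. This field is divergence-free and has no $\hat{\vec{z}}$ component, so it solves $\nabla \times \nabla \times \vec{E}_0 = \omega_\text{c}^2\, \varepsilon \vec{E}_0$ exactly despite the anisotropy. Its stress is $-\Sigma$, where
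\begin{align}
    \Sigma^{ij} \equiv e^{kij}(z) E_0^k = e^{kij} \hat{\phi}^k J_1\!\left( \frac{j r}{R} \right) \left| \sin\!\left( \frac{\pi z}{d} \right) \right| \, .
    \label{eq:Sigma}
\end{align}

Equation~\eqref{eq:Sigma} has two useful properties. First, the alternating orientation cancels the alternating sign of the field, so all discs contribute with the same sign. Second, $\Sigma$ vanishes on both faces and on the rim of every disc. The mode therefore satisfies the stress-free boundary condition with no accompanying sound wave, which is why we call it silent.

We choose $\omega_\text{c} R = 3$, which roughly matches the radial profile to the GW wavelength. Equation~\eqref{eq:dispersion} then gives $\omega_\text{c} d = 0.483$. At $\omega_\text{c}/2\pi = 4$~GHz each disc is 7.2~cm in diameter and 5.8~mm thick.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Material} & $(e_{15}, e_{22}, e_{31}, e_{33})$ & $(3.7, 2.5, 0.2, 1.3)\ \text{C}/\text{m}^2$ \\
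 & $(\varepsilon_\perp, \varepsilon_\parallel)$ & $(44, 29)$ \\
 & $(C_{11}, C_{12}, C_{13})$ & $(203, 53, 75)$ GPa \\
 & $(C_{14}, C_{33}, C_{44})$ & $(9, 245, 60)$ GPa \\
 & $\rho$ & $4.7\ \text{g}/\text{cm}^3$ \\
\midrule
\textbf{Disc} & $\omega_\text{c}/2\pi$ & 4 GHz \\
 & $(R, d)$ & $(3.58, 0.576)$ cm \\
 & Volume, mass & $23.2\ \text{cm}^3$, 109 g \\
\midrule
\textbf{Readout} & $\varepsilon_\text{s}$ & $0.5$ \\
 & $p_\text{dc}$ & $10^{-3}$ \\
 & $\delta p_\text{dc} / p_\text{dc}$ & $10^{-4}$ \\
\bottomrule
\end{tabular}
\caption{Detector parameters. The \LN{} constants are the room temperature values of Ref.~\cite{Warner}. The readout parameters are assumptions, discussed in Sec.~\ref{sec:performance}.}
\label{tab:parameters}
\end{table}

\subsection{Photon-Sensing Readout Scheme}
\label{subsec:readout}

We adopt the search, swap, and readout sequence of Ref.~\cite{Linehan}, with the silent mode in place of the phonon. While the qubit is detuned, a resonant signal fills the mode to an occupation
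\begin{align}
    p(t) = p^\text{res} \left( 1 - e^{-t/2\tau} \right)^2 \, , \quad \tau = Q_\text{c} / \omega_\text{c} \, ,
\end{align}
where $Q_\text{c}$ is the quality factor and $p^\text{res}$ is computed in Sec.~\ref{sec:signals}. We wait for $5\tau$, which gives $p = 0.84\, p^\text{res}$. The qubit is then reset, tuned into resonance for one swap time, and measured. Interleaved measurements of a neighboring mode provide a reference for slowly varying backgrounds.

\section{Device Performance}
\label{sec:performance}

The efficiencies and backgrounds in this section are estimates. They enter the projected limits on $h_0$, but not the couplings derived in Sec.~\ref{sec:signals}.

\subsection{Photon-Qubit Swap Efficiency}

The zero-point magnetic field of the mode is $(\nabla \times \vec{E}_0) / \sqrt{2 \omega_\text{c} \mathcal{N}}$, where
\begin{align}
    \mathcal{N} \equiv \int d^3\vec{x}\, \vec{E}_0 \cdot \varepsilon \vec{E}_0 = \tfrac{1}{2}\, \varepsilon_\perp J_0^2(j)\, V
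    \label{eq:norm}
\end{align}
and $V = \pi R^2 N d$. On the end wall it peaks at $0.54\ \text{pT} / \sqrt{N}$. A transmon with inductance $L_J = 15$~nH has a zero-point current $\sqrt{\omega_\text{c}/2L_J} \approx 9$~nA. If this current encircles an area $A_\text{q}$ normal to the field, the coupling is the product of flux and current,
\begin{align}
    \frac{g}{2\pi} \sim \frac{0.8\ \text{MHz}}{\sqrt{N}} \left( \frac{A_\text{q}}{0.1\ \text{mm}^2} \right) \, .
\end{align}
We take $g/2\pi = 0.5$~MHz, for a swap time $T_\text{s} = \pi/2g = 0.5\ \mu$s. Photon loss during the swap costs a factor $e^{-T_\text{s}/2\tau} \approx 0.9$ at $Q_\text{c} = 5 \times 10^4$.

The cavity has other modes, with mean density $4\pi V f^2 \sqrt{\varepsilon_\perp} (\varepsilon_\perp + \varepsilon_\parallel)$ per unit frequency $f$. This corresponds to a spacing of $12\ \text{MHz}/N$, so we restrict to $N \leq 4$. The TM$_{11N}$ modes, which are degenerate with TE$_{01N}$ in an empty cavity, are shifted by 38~MHz because $\varepsilon_\parallel \neq \varepsilon_\perp$. To allow for leakage into nearby modes we assume a swap efficiency of $\varepsilon_\text{s} = 0.5$.

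\subsection{Losses and Backgrounds}
\label{subsec:losses}

\noindent\textbf{Dielectric Loss:} Bulk \LN{} has a loss tangent of order $10^{-5}$ at millikelvin temperatures, including at the single photon level~\cite{GoryachevLN} (see also Ref.~\cite{Zorzetti}). Our baseline is $Q_\text{c} = 5 \times 10^4$. We also show $Q_\text{c} = 10^6$ as a goal which we do not know to have been reached in this material.

\vspace{1mm}
\noindent\textbf{Wall Loss:} The end walls dominate, giving a quality factor of about $45 N\, \Omega / R_s$ for surface resistance $R_s$. This exceeds $10^7$ if $R_s < 4\ \mu\Omega$.

\vspace{1mm}
\noindent\textbf{Acoustic Loss:} Sound emission is a known limitation of microwave resonators on piezoelectrics~\cite{Scigliuzzo}. A tangential field $E_\text{s}$ on a disc face exerts a traction $e_{15} E_\text{s}$. This radiates a power per area $e_{15}^2 E_\text{s}^2 / 2 \rho c_\text{t}$, where $c_\text{t}^2 = C_{44}/\rho$. Comparing the power from two faces with the stored energy per area, $\varepsilon_\perp E_\text{max}^2 d / 4$, gives
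\begin{align}
    \frac{1}{Q_\text{ac}} \sim \frac{4\, e_{15}^2}{\varepsilon_\perp \rho\, c_\text{t}\, \omega_\text{c} d} \frac{E_\text{s}^2}{E_\text{max}^2} \approx 6 \times 10^{-5}\, \frac{E_\text{s}^2}{E_\text{max}^2} \, .
\end{align}
A generic mode would be limited to $Q_\text{ac} \sim 10^4$--$10^5$, whereas the silent mode has $E_\text{s} = 0$. A gap or thickness error $\delta d$ gives $E_\text{s}/E_\text{max} \approx \pi\, \delta d / d$, so even $\delta d = 100\ \mu$m leaves $Q_\text{ac} \sim 6 \times 10^6$. Moving an end wall by this distance tunes the frequency by about $\delta d / N d \approx 2\% / N$.

\vspace{1mm}
\noindent\textbf{Dark Counts:} At 4~GHz the ``Gen.~I'' and ``Gen.~II'' readout of Ref.~\cite{Linehan} has a dark count probability $p_\text{dc} \approx 2.5 \times 10^{-4}$, dominated by mismeasurement. Microwave cavities are typically hotter than phonon modes, so we add the residual occupation of about $7 \times 10^{-4}$ found in Ref.~\cite{Dixit} and take $p_\text{dc} = 10^{-3}$. We keep the systematic fluctuation $\delta p_\text{dc}/p_\text{dc} = 10^{-4}$ projected in Ref.~\cite{Linehan}.

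\subsection{Signal Significance}

For $N_\text{m}$ differential measurements, Ref.~\cite{Linehan} finds that a signal is visible at $n_\sigma$ standard deviations if $\varepsilon_\text{s}\, p > n_\sigma ( \sqrt{2 p_\text{dc}/N_\text{m}} + \delta p_\text{dc} )$. Including the finite search time, $p^\text{res}$ must exceed
\begin{align}
    p^\text{thr} = \frac{n_\sigma}{0.84\, \varepsilon_\text{s}} \left( \sqrt{\frac{2 p_\text{dc}}{N_\text{m}}} + \delta p_\text{dc} \right) \, .
    \label{eq:threshold}
\end{align}
We allow $2.5\ \mu$s for reset, swap, and readout, so that $N_\text{m} = T_\text{obs} / (5\tau + 2.5\ \mu\text{s})$. For $T_\text{obs} = 1$~yr and $n_\sigma = 1$ this gives $p^\text{thr} = 3.1 \times 10^{-7}$ at $Q_\text{c} = 5 \times 10^4$, and $5.1 \times 10^{-7}$ at $Q_\text{c} = 10^6$.

\section{Signals}
\label{sec:signals}

All the detectors we wish to compare can be described by a single coupling. The part of Eq.~\eqref{eq:lagrangian} linear in $h$ is the usual coupling of gravity to stress,
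\begin{align}
    \delta H = \frac{1}{2} \int d^3\vec{x}\, h^{ij} \sigma^{ij} \, ,
\end{align}
with $\sigma$ evaluated at $h = 0$. Consider a wave $h^{ij} = h_0 \hat{h}^{ij} \cos(\vec{q} \cdot \vec{x} - \omega t)$, normalized as in Ref.~\cite{Linehan} to $\hat{h}^{ij} \hat{h}^{ij} = 1$. For a standing mode with peak stress $\sigma(\vec{x})$ and energy $U$, define
\begin{align}
    K \equiv \frac{1}{2U} \left| \int d^3\vec{x}\, \hat{h}^{ij} \sigma^{ij} e^{i \vec{q} \cdot \vec{x}} \right|^2 \, .
    \label{eq:K_def}
\end{align}
$K$ is independent of the mode amplitude. It has units of energy, and is the product of an effective stiffness and a coherent volume. We write $\avg{K}$ for its average over GW directions and polarizations.

The quantized stress is $\sigma \sqrt{\omega/4U}\, (a + a^\dagger)$. Writing $\delta H = \delta H_0 e^{-i\omega t} + \text{h.c.}$, we find $|\langle 1 | \delta H_0 | 0 \rangle|^2 = h_0^2\, \omega K / 32$. A resonantly driven oscillator with linewidth $\gamma = \omega/Q$ reaches an occupation $4 |\langle 1 | \delta H_0 | 0 \rangle|^2 / \gamma^2$, so
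\begin{align}
    p^\text{res} = \frac{h_0^2\, Q^2 K}{8\, \omega} \, .
    \label{eq:p_res}
\end{align}
A transient $h(t)$ which crosses the resonance in much less than a mode lifetime instead leaves
\begin{align}
    p = \frac{\omega K}{8} \left| \int dt\, h(t)\, e^{i\omega t} \right|^2 \, ,
    \label{eq:p_burst}
\end{align}
which does not depend on $Q$.

\subsection{Piezoelectric Conversion}

For the silent mode $\sigma = -\Sigma$ and $2U = \mathcal{N}$. Physically, the GW strains the freely falling lattice by $h/2$, and the resulting polarization $e^{kij} h^{ij}/2$ drives the cavity. For a GW traveling in the direction $(\theta, \phi)$, the integral in Eq.~\eqref{eq:K_def} is evaluated in App.~\ref{app:form_factors}, with the result
\begin{align}
    K_{+,\times} = \frac{T_{+,\times}^2}{\varepsilon_\perp}\, V\, F_r(\omega R \sin\theta)\, F_z(\omega d \cos\theta) \, .
    \label{eq:K_main}
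\end{align}
The material enters through
\begin{align}
    T_+ & = - \frac{e_{22}}{\sqrt{2}} \left( 1 + \cos^2\theta \right) \cos 3\phi \, , \nonumber \\
    T_\times & = \sqrt{2} \left( e_{22} \cos\theta \sin 3\phi - e_{15} \sin\theta \right) \, ,
    \label{eq:T}
\end{align}
and the geometry through
\begin{align}
    F_r(x) & = \left[ \frac{2 j J_1(x)}{j^2 - x^2} \right]^2 \, , \label{eq:Fr} \\
    F_z(y) & = \frac{8}{\pi^2} \left[ \frac{\cos(y/2)}{1 - y^2/\pi^2}\, \frac{\sin(Ny/2)}{N \sin(y/2)} \right]^2 \, . \label{eq:Fz}
\end{align}
In the plane of the discs $F_r F_z = 0.17$. The coupling is proportional to the full volume, and the acoustic wavelength does not appear. Averaging over the sky gives
\begin{align}
    \avg{K} \approx \left( \frac{4\ \text{GHz}}{\omega/2\pi} \right)^3 \times \begin{cases}
        1.1 \times 10^5\ \text{J} & N = 1 \\
        4.0 \times 10^5\ \text{J} & N = 4 \, ,
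    \end{cases}
    \label{eq:K_numbers}
\end{align}
where the disc dimensions scale as $1/\omega$.

Equation~\eqref{eq:K_main} assumes $\vec{u} = 0$, and this needs justification. At low frequency a crystal relaxes and cancels the GW strain completely. At GHz frequencies it still has a dense spectrum of long-lived phonons, which the GW drives from the surfaces. In App.~\ref{app:acoustic} we treat the full three-dimensional, anisotropic equations, with every phonon and photon mode retained. The response of the silent mode keeps its single-mode form with $K$ replaced by $K_\text{exact}$, where
\begin{align}
    \left| \sqrt{\frac{\avg{K_\text{exact}}}{\avg{K}}} - 1 \right| \leq 5 \times 10^{-8} \left( Q_\text{c} + 0.02\, Q_\text{p} \right)
    \label{eq:error_main}
\end{align}
for the parameters in Table~\ref{tab:parameters}, and $Q_\text{p}$ is the phonon quality factor. This bound includes any damping or frequency shift of the mode caused by phonons. For $Q_\text{p} = 10^6$ it is below $0.4\%$ at our baseline $Q_\text{c}$, and about $5\%$ at $Q_\text{c} = 10^6$.

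\subsection{Phonon and Magnetic Conversion}

An $h$BAR mode has $u^z = f(r) \cos(n\pi z/L)$ and $\sigma^{zz} = \rho c_\text{l}^2\, \partial_z u^z$, with $c_\text{l}$ the longitudinal sound speed. The integral of the stress is now a surface term, of magnitude $2 \rho c_\text{l}^2 \int f\, d^2\vec{x}$ for odd $n$. Using $2U = \tfrac{1}{2} \rho\, \omega^2 L \int f^2 d^2\vec{x}$,
\begin{align}
    K_{h\text{BAR}} = (\hat{h}^{zz})^2\, \frac{8 \rho c_\text{l}^4}{\omega^2 L}\, \frac{\left( \int f\, d^2\vec{x} \right)^2}{\int f^2\, d^2\vec{x}} \, .
    \label{eq:K_hBAR}
\end{align}
For a Gaussian $f$ this reproduces the drive strength in Ref.~\cite{Omahen}. The Gen.~I and II resonators of Ref.~\cite{Linehan} have $\rho = 3.87\ \text{g}/\text{cm}^3$, $c_\text{l} = 11$~km/s, $L = 40\ \mu$m, and $f \approx J_0(2.405\, r/R_h)$ for $r < R_h = 400\ \mu$m. With $\avg{(\hat{h}^{zz})^2} = 2/15$ we obtain $\avg{K} = 8.3 \times 10^{-4}$~J at 4~GHz. The closed-form expression in Ref.~\cite{Linehan} corresponds to a value 16 times larger, $1.3 \times 10^{-2}$~J.\footnote{Since $\int_0^L z \cos(n\pi z/L)\, dz = (\lambda/2\pi)^2 [(-1)^n - 1]$ for phonon wavelength $\lambda$, the GW form factor defined in Ref.~\cite{Linehan} evaluates to one quarter of the closed form given there. The same integral is of order $L\lambda$ under the periodic boundary conditions used in Ref.~\cite{GarciaBellido}. That enhancement is absent for stress-free surfaces, so we do not use the rates of Ref.~\cite{GarciaBellido} as a benchmark.} We use the larger value in all comparisons. The four-disc stack exceeds it by a factor of $3 \times 10^7$.

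In a static field $B_0 \hat{\vec{z}}$, a cavity mode with magnetic field $\vec{b}$ carries the Maxwell stress $B_0 (\hat{z}^i b^j + b^i \hat{z}^j)$, up to a trace, and has $2U = \int \vec{b}^2$. Equation~\eqref{eq:p_res} then reproduces the signal power of Refs.~\cite{Kim,GravNet}, whose form factor is $C_\text{GW} = K / 2 B_0^2 V$ and whose strain is $h_0/\sqrt{2}$. The $e_{15}$ part of Eq.~\eqref{eq:Sigma} has the same structure, with $\vec{b} \to \sqrt{\varepsilon_\perp}\, \vec{E}_0$ and
\begin{align}
    B_0 \to \frac{e_{15}}{\sqrt{\varepsilon_\perp}} \approx 210\ \text{T} \, .
\end{align}

One might hope to make up for a weaker field with a longer or better shaped cavity. In App.~\ref{app:ceiling} we show that this is impossible for the sky average. Every mode of every cavity inside a solenoid of radius $R_\text{b}$ obeys
\begin{align}
    \avg{K} & \leq \frac{2\pi^2 B_0^2}{\omega^3}\, I(\omega R_\text{b}) \, , \label{eq:ceiling} \\
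    I(X) & \equiv \max_m \int_0^X J_m^2(\xi)\, \xi\, d\xi \, , \nonumber
\end{align}
whatever its length, shape, or loading with ordinary dielectrics. As in Refs.~\cite{Kim,GravNet}, the cavity is taken to be in free fall. The GHz magnets planned for GravNet have $B_0 \leq 12$~T and $R_\text{b} = 5$~cm~\cite{GravNet}. At 4~GHz this gives $I = 1.42$ and $\avg{K} \leq 5.4 \times 10^3$~J. One disc exceeds this ceiling by a factor of 19, and four discs by a factor of 73. Since $I(X) \to X/\pi$ at large $X$, a 12~T solenoid would need a radius of nearly 4~m to match four discs.

\subsection{Projected Sensitivity}

Setting $p^\text{res} = p^\text{thr}$ gives the sky-averaged reach for a monochromatic GW,
\begin{align}
    h_0 & = \frac{1}{Q_\text{c}} \sqrt{\frac{8\, \omega\, p^\text{thr}}{\avg{K}}} \label{eq:h0} \\
    & \approx 8 \times 10^{-23} \left( \frac{5 \times 10^4}{Q_\text{c}} \right) \left( \frac{p^\text{thr}}{3 \times 10^{-7}} \right)^{\frac{1}{2}} \left( \frac{\omega/2\pi}{4\ \text{GHz}} \right)^2 , \nonumber
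\end{align}
where the second line is for $N = 4$. Table~\ref{tab:results} lists the results. The $h$BAR entry uses the Gen.~II parameters of Ref.~\cite{Linehan}: $10^3$ devices, $p_\text{dc} = 2.5 \times 10^{-4}$, and one measurement per phonon lifetime. We also grant it a perfect swap and a fully saturated signal. One disc improves on this array by a factor of 40, and four discs by a factor of 80. At the $h$BAR's quality factor of $10^6$ the improvement would be a factor of 1200. Using Eq.~\eqref{eq:K_hBAR} for the $h$BAR would increase each of these factors by four.

\begin{table*}[t]
\centering
\setlength{\tabcolsep}{10pt}
\begin{tabular}{lcccc}
\toprule
Detector & $\avg{K}$ [J] & $Q$ & $p^\text{thr}$ & $h_0$ \\
\midrule
$h$BAR, Gen.~II ($10^3$ devices)~\cite{Linehan} & $1.3 \times 10^{-2}$ each & $10^6$ & $2.6 \times 10^{-8}$ & $6.4 \times 10^{-21}$ \\
\midrule
Any cavity mode, 12~T, $R_\text{b} = 5$~cm & $\leq 5.4 \times 10^3$ & $10^5$ & $3.3 \times 10^{-7}$ & $\geq 3.6 \times 10^{-22}$ \\
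Same, higher $Q$ & $\leq 5.4 \times 10^3$ & $10^6$ & $5.1 \times 10^{-7}$ & $\geq 4.4 \times 10^{-23}$ \\
\midrule
\LN, one disc & $1.1 \times 10^5$ & $5 \times 10^4$ & $3.1 \times 10^{-7}$ & $1.6 \times 10^{-22}$ \\
\LN, four discs & $4.0 \times 10^5$ & $5 \times 10^4$ & $3.1 \times 10^{-7}$ & $8.1 \times 10^{-23}$ \\
\LN, four discs, higher $Q$ & $4.0 \times 10^5$ & $10^6$ & $5.1 \times 10^{-7}$ & $5.2 \times 10^{-24}$ \\
\bottomrule
\end{tabular}
\caption{Sky-averaged coupling and projected reach at 4~GHz, for $T_\text{obs} = 1$~yr and $n_\sigma = 1$. The magnetized cavity is given the same qubit readout as the \LN{} detector. $Q = 10^5$ is a benchmark value of Ref.~\cite{GravNet}.}
\label{tab:results}
\end{table*}

The gain does not rely on an improved readout. The already demonstrated ``Prototype'' readout of Ref.~\cite{Linehan} has $p_\text{dc} \approx 10^{-2}$ and $\delta p_\text{dc}/p_\text{dc} = 0.1$. With it, one disc reaches $h_0 \approx 1.4 \times 10^{-20}$, compared with $1.6 \times 10^{-17}$ for the prototype $h$BAR. All three \LN{} entries in Table~\ref{tab:results} also lie below the $h$BAR projection of Ref.~\cite{Omahen}.

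Relative to the magnetic ceiling, four discs gain a factor of $\sqrt{73} \approx 8.5$ in $h_0$ at equal $Q$ and equal readout. For a persistent signal, a cavity saturating the ceiling would match our baseline if its quality factor were about $5 \times 10^5$. For a fast chirp, Eq.~\eqref{eq:p_burst} applies, and the stack produces at least 70 times more photons whatever the two quality factors.

\section{Discussion}
\label{sec:discussion}

The wavelength mismatch which limits an $h$BAR comes from the choice of mode, and can be removed while keeping a crystal target and a qubit readout. In Sec.~\ref{sec:design} we constructed an electromagnetic mode whose piezoelectric stress fills the crystal and vanishes on its surfaces. In Sec.~\ref{sec:signals} we found that its coupling to GWs exceeds that of the optimized $h$BAR by seven orders of magnitude in $\avg{K}$, and that it also exceeds the coupling of any cavity mode in a typical haloscope solenoid.

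Equations~\eqref{eq:K_main}, \eqref{eq:error_main}, and \eqref{eq:ceiling} follow from linear piezoelectricity and electrodynamics in the ideal geometries described. The values of $h_0$ are projections. They rely on the estimates of Sec.~\ref{sec:performance}, including a level of systematic control which has not been demonstrated, and on room temperature values of $e$ and $\varepsilon$. At fixed $N$ and frequency, $h_0$ scales approximately as $\varepsilon_\perp/e_{15}$, so the results are easily updated with cryogenic values. A prototype should measure these constants, the quality factor of the silent mode, and its mixing with nearby modes in an imperfect stack.

There are also limits to the comparison. A stack covers one narrow, slightly tunable band, whereas an $h$BAR offers a comb of modes. The ceiling in Eq.~\eqref{eq:ceiling} applies to the sky average of one mode. It does not restrict the response of a long magnet in a narrow range of directions, nor the gain from reading out many modes~\cite{Multimode}, which is available to both kinds of detector. Even our best projection remains well above the amplitude $h_0 \sim 10^{-28}$ expected from Galactic superradiance at GHz frequencies~\cite{GravNet}. Finally, we do not improve the dark photon reach of Ref.~\cite{Linehan}. Since $\int d^3\vec{x}\, \vec{E}_0 = 0$, the silent mode does not couple to a uniform dark electric field, which would help to identify the origin of a signal.

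The most valuable next step is a survey of materials. The reach improves with $Q_\text{c}\, e/\sqrt{\varepsilon}$ at fixed volume and form factor, and Eq.~\eqref{eq:mode} is silent in any uniaxial crystal. A weaker piezoelectric with much lower dielectric loss could therefore outperform \LN. Since no magnet is needed, such detectors could also be added to a network~\cite{GravNet} using ordinary qubit refrigerators.

\appendix
\onecolumngrid

\section{Form Factors}
\label{app:form_factors}

Here we derive Eqs.~\eqref{eq:K_main}--\eqref{eq:K_numbers}. Write $\vec{q} = \omega (\sin\theta\, \hat{\vec{r}} + \cos\theta\, \hat{\vec{z}})$, where $\hat{\vec{r}}$ and $\hat{\bm{\phi}}$ now refer to the azimuth $\phi$ of $\vec{q}$, and primes denote the integration point. Set $x = \omega R \sin\theta$ and $y = \omega d \cos\theta$. The integral of Eq.~\eqref{eq:Sigma} against $e^{i\vec{q}\cdot\vec{x}}$ factorizes. The azimuthal and radial integrals are
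\begin{align}
    \int_0^{2\pi} d\phi'\, \hat{\bm{\phi}}'\, e^{i (x r/R) \cos(\phi' - \phi)} = 2\pi i\, J_1\!\left( \frac{x r}{R} \right) \hat{\bm{\phi}} \, , \qquad
    \int_0^R J_1\!\left( \frac{x r}{R} \right) J_1\!\left( \frac{j r}{R} \right) r\, dr = R^2\, \frac{j J_0(j) J_1(x)}{x^2 - j^2} \, ,
    \label{eq:transverse}
\end{align}
the second being Lommel's integral with $J_1(j) = 0$. The axial integral is that of one disc multiplied by a geometric sum,
\begin{align}
    \left| \int_0^{Nd} dz \left| \sin\frac{\pi z}{d} \right| e^{i y z/d} \right| = \frac{2d}{\pi} \left| \frac{\cos(y/2)}{1 - y^2/\pi^2}\, \frac{\sin(Ny/2)}{\sin(y/2)} \right| \, .
\end{align}
Squaring the product and dividing by $\mathcal{N}$ from Eq.~\eqref{eq:norm} gives Eq.~\eqref{eq:K_main}, with $T_{+,\times} = T^{ij} \hat{h}_{+,\times}^{ij}$ and $T^{ij} = \hat{\phi}^k e^{kij}$.

From Eq.~\eqref{eq:e_tensor}, the nonzero components of the symmetric tensor $T^{ij}$ in the basis $(\hat{\vec{r}}, \hat{\bm{\phi}}, \hat{\vec{z}})$ are
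\begin{align}
    T^{\phi\phi} = - T^{rr} = e_{22} \cos 3\phi \, , \qquad T^{r\phi} = e_{22} \sin 3\phi \, , \qquad T^{\phi z} = e_{15} \, .
\end{align}
The polarization tensors are $\hat{h}_+ = (\hat{\bm{\theta}}\hat{\bm{\theta}} - \hat{\bm{\phi}}\hat{\bm{\phi}})/\sqrt{2}$ and $\hat{h}_\times = (\hat{\bm{\theta}}\hat{\bm{\phi}} + \hat{\bm{\phi}}\hat{\bm{\theta}})/\sqrt{2}$, with $\hat{\bm{\theta}} = \cos\theta\, \hat{\vec{r}} - \sin\theta\, \hat{\vec{z}}$. Contracting gives Eq.~\eqref{eq:T}. Averaging over $\phi$ and the two polarizations, with $\mu = \cos\theta$,
\begin{align}
    \frac{\avg{K}}{V} = \int_0^1 d\mu\, G(\mu) \, , \qquad
    G(\mu) = \frac{1}{\varepsilon_\perp} \left[ e_{15}^2 (1 - \mu^2) + \frac{e_{22}^2}{8} (1 + 6\mu^2 + \mu^4) \right] F_r\!\left( \omega R \sqrt{1 - \mu^2} \right) F_z(\omega d\, \mu) \, .
\end{align}
For the parameters in Table~\ref{tab:parameters}, $e_{15}^2/\varepsilon_\perp = 35.1$~GPa and $e_{22}^2/\varepsilon_\perp = 16.0$~GPa. The integrand is smooth and takes the following values.
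\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lccccccccc}
\toprule
$\mu$ & 0 & 1/8 & 2/8 & 3/8 & 4/8 & 5/8 & 6/8 & 7/8 & 1 \\
\midrule
$G$ [GPa], $N = 1$ & 6.30 & 6.24 & 6.09 & 5.78 & 5.28 & 4.51 & 3.39 & 1.87 & 0 \\
$G$ [GPa], $N = 4$ & 6.30 & 6.22 & 5.98 & 5.55 & 4.91 & 4.02 & 2.87 & 1.49 & 0 \\
\bottomrule
\end{tabular}
\end{center}
Simpson's rule gives $\avg{K}/V = 4.56$~GPa and $4.29$~GPa, respectively, and hence Eq.~\eqref{eq:K_numbers}.

\section{Acoustic Corrections}
\label{app:acoustic}

In this appendix we prove Eq.~\eqref{eq:error_main}. We first isolate the acoustic contribution to the mode amplitude, then show that sound has little overlap with any slowly varying field, and finally bound the total excitation using energy balance. We write $X \!:\! Y = X^{ij} Y^{ij}$, $(eX)^k = e^{kij} X^{ij}$, and $(e^T \vec{E})^{ij} = e^{kij} E^k$. The symbol $|\cdot|$ denotes the root sum of squares of all components, and $\|X\|^2 = \int |X|^2$. Integrals run over all discs.

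\subsection{The Exact Response}

Take all fields proportional to $e^{-i\omega t}$, with $h = h_0 \hat{h}\, e^{i\vec{q}\cdot\vec{x}}$ and $\omega$ near $\omega_\text{c}$. The equations of motion from Eq.~\eqref{eq:lagrangian}, with damping included, are
\begin{align}
    \nabla \times \nabla \times \vec{E} & = \omega^2 \left[ (1 + i/Q_\text{c})\, \varepsilon \vec{E} + e\, (s + h/2) \right] \, , \label{eq:maxwell} \\
    - (1 + i\eta)\, \rho\, \omega^2 \vec{u} & = \nabla \cdot \sigma \, , \qquad \sigma = (1 - i\eta)\, C s + C h/2 - e^T \vec{E} \, . \label{eq:elastic}
\end{align}
Here $\eta = 1/2Q_\text{p}$, which gives every phonon the same quality factor $Q_\text{p}$, as in Ref.~\cite{Linehan}. The boundary conditions are $\hat{\vec{n}} \times \vec{E} = 0$ on the walls and $\sigma \hat{\vec{n}} = 0$ on each disc. The amplitude of the silent mode is $\alpha = \mathcal{N}^{-1} \int \vec{E}_0 \cdot \varepsilon \vec{E}$, and its occupation is $|\alpha|^2 \mathcal{N}/2\omega_\text{c}$. Multiplying Eq.~\eqref{eq:maxwell} by $\vec{E}_0$ and integrating by parts,
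\begin{align}
    \left( \frac{\omega_\text{c}^2}{\omega^2} - 1 - \frac{i}{Q_\text{c}} \right) \mathcal{N} \alpha = \frac{1}{2} \int \Sigma \!:\! h + \Delta \, , \qquad \Delta \equiv \int \Sigma \!:\! s \, .
    \label{eq:projection}
\end{align}
At $\omega = \omega_\text{c}$ the occupation is therefore exactly Eq.~\eqref{eq:p_res}, with $K$ replaced by
\begin{align}
    K_\text{exact} = \frac{1}{h_0^2\, \mathcal{N}} \left| \int \Sigma \!:\! h + 2\Delta \right|^2 \, , \qquad \text{so that} \qquad \left| \sqrt{K_\text{exact}} - \sqrt{K} \right| \leq \frac{2 |\Delta|}{h_0 \sqrt{\mathcal{N}}} \, .
    \label{eq:K_exact}
\end{align}

In each disc define $\vec{w} = \nabla \cdot \Sigma / \rho\omega^2$ and $S^{ij} = (\partial^i w^j + \partial^j w^i)/2$. Because $\Sigma$ vanishes on the disc surfaces, integrating by parts gives $\Delta = -\rho\omega^2 \int \vec{w} \cdot \vec{u}$ with no boundary term. This is the step which requires a silent mode. We now use Eq.~\eqref{eq:elastic} and integrate by parts again. The boundary term vanishes because $\sigma\hat{\vec{n}} = 0$, leaving
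\begin{align}
    \Delta = - \frac{1}{1 + i\eta} \int S \!:\! \sigma \, , \qquad
    |\Delta| \leq \left| \int S \!:\! C s \right| + \left| \int (eS) \cdot \vec{E} \right| + \frac{1}{2} \left| \int S \!:\! C h \right| \, .
    \label{eq:Delta}
\end{align}

To bound $S$, let $k = \sqrt{\varepsilon_\perp}\, \omega_\text{c}$, and let $\bar{e}^2$ be the largest eigenvalue of the matrix $e^{kij} e^{klj}$ (summed over the indices $k$ and $j$). Then $|S| \leq \bar{e}\, |\nabla\nabla\vec{E}_0| / \rho\omega^2$, and likewise for one further derivative. By the first identity in Eq.~\eqref{eq:transverse}, $\vec{E}_0$ is an average of unit-amplitude plane waves of wavenumber $k$, so its tensor of $n$th derivatives has magnitude at most $k^n$. Moreover, any smooth function $\psi$ vanishing on the surface of a disc satisfies
\begin{align}
    \| \nabla^2 \psi \|^2 - \| \nabla\nabla \psi \|^2 = \oint \left( \nabla^2 \psi - \partial_n^2 \psi \right) \partial_n \psi = \frac{1}{R} \int_\text{rim} (\partial_r \psi)^2 \geq 0 \, .
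\end{align}
Applying this to the Cartesian components of $\vec{E}_0$ gives $\|\nabla\nabla\vec{E}_0\| \leq k^2 \|\vec{E}_0\|$. Therefore
\begin{align}
    |S| \leq S_0 \, , \qquad |\nabla S| \leq k S_0 \, , \qquad \|S\| \leq S_0 \|\vec{E}_0\| \, , \qquad S_0 \equiv \frac{\bar{e}\, k^2}{\rho\, \omega^2} \, .
    \label{eq:S_bounds}
\end{align}

\subsection{Overlap of Sound With a Smooth Field}

Let $\bar{C}$ and $\bar{\Lambda}$ be the largest eigenvalues of $C$ and $e^T \varepsilon^{-1} e$ acting on symmetric tensors, and let $\bar{c}^2 = \bar{C}/\rho$. Define
\begin{align}
    U_E = \int \vec{E}^* \cdot \varepsilon \vec{E} \, , \qquad U_u = \int \left( s^* \!:\! C s + \rho\omega^2 |\vec{u}|^2 \right) \, , \qquad W^2 = \frac{U_E}{Q_\text{c}} + \frac{U_u}{2 Q_\text{p}} \, .
\end{align}
Let $X$ be any symmetric tensor field with $|X| \leq X_0$ and $|\nabla X| \leq k X_0$ in each disc. Introduce a cutoff $\chi = \min(1, \text{dist}/\ell)$, where ``dist'' is the distance to the disc surface. Since $\chi$ vanishes on the surface,
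\begin{align}
    \int X \!:\! C s = \int (1 - \chi)\, X \!:\! C s - \int \vec{u} \cdot \left[ \nabla \cdot (\chi\, C X) \right] \, .
\end{align}
Let $A$ be the total surface area of the discs. A surface at fixed depth has area at most $A$, so $\int (1 - \chi)^2 \leq A\ell/3$ and $\int |\nabla\chi|^2 \leq A/\ell$. In addition, $|\nabla \cdot (\chi C X)|^2 \leq \bar{C}^2 X_0^2 (|\nabla\chi| + \sqrt{3}\, k)^2 \leq \bar{C}^2 X_0^2 (2|\nabla\chi|^2 + 6k^2)$. The Cauchy-Schwarz inequality then gives
\begin{align}
    \left| \int X \!:\! C s \right|^2 \leq \bar{C} X_0^2 \left[ \frac{A\ell}{3} + \frac{\bar{c}^2}{\omega^2} \left( \frac{2A}{\ell} + 6 k^2 V \right) \right] U_u = \delta\, \bar{C}\, V X_0^2\, U_u \, , \qquad \delta \equiv \frac{5}{3} \frac{A \bar{c}}{\omega V} + \frac{6\, \bar{c}^2 k^2}{\omega^2} \, ,
\end{align}
where we chose $\ell = 2\bar{c}/\omega$. The small parameter $\delta$ is roughly the fraction of the crystal lying within $\bar{c}/\omega$ of a surface. We also have $|\int (eX) \cdot \vec{E}|^2 \leq \bar{\Lambda} \|X\|^2 U_E$. Combining the two with one more use of Cauchy-Schwarz,
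\begin{align}
    \left| \int X \!:\! C s \right| + \left| \int (eX) \cdot \vec{E} \right| \leq M[X]\, W \, , \qquad M[X]^2 \equiv Q_\text{c} \bar{\Lambda} \|X\|^2 + 2 Q_\text{p}\, \delta\, \bar{C}\, V X_0^2 \, .
    \label{eq:overlap}
\end{align}
This applies to $X = S$ by Eq.~\eqref{eq:S_bounds}. It also applies to $X = h$ and $X = h^*$, with $X_0 = h_0$, because $\omega < k$.

\subsection{Energy Balance}

Multiply Eq.~\eqref{eq:maxwell} by $\vec{E}^*$ and Eq.~\eqref{eq:elastic} by $\vec{u}^*$, integrate by parts, and take imaginary parts. With $Y = \int \vec{E}^* \cdot (es)$,
\begin{align}
    \frac{U_E}{Q_\text{c}} = - \text{Im}\, Y - \frac{1}{2}\, \text{Im} \int \vec{E}^* \cdot (eh) \, , \qquad
    \frac{U_u}{2 Q_\text{p}} = \text{Im}\, Y + \frac{1}{2}\, \text{Im} \int s^* \!:\! C h \, .
\end{align}
The exchange term $Y$ cancels in the sum, and Eq.~\eqref{eq:overlap} gives $W^2 \leq M[h]\, W/2$, or $W \leq M[h]/2$. Inserting this into Eq.~\eqref{eq:Delta},
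\begin{align}
    2 |\Delta| \leq M[S]\, M[h] + \bar{C}\, \|S\|\, h_0 \sqrt{V} \, .
\end{align}
Define $Q_* = Q_\text{c} + 25\, \delta\, (\bar{C}/\bar{\Lambda})\, Q_\text{p}$. Since $2V/\|\vec{E}_0\|^2 = 4/J_0^2(j) < 25$, we have $M[S]^2 \leq Q_* \bar{\Lambda} S_0^2 \|\vec{E}_0\|^2$ and $M[h]^2 \leq Q_* \bar{\Lambda} h_0^2 V$. Using $\mathcal{N} = \varepsilon_\perp \|\vec{E}_0\|^2$, Eq.~\eqref{eq:K_exact} becomes
\begin{align}
    \left| \sqrt{K_\text{exact}} - \sqrt{K} \right| \leq \frac{\omega_\text{c}^2}{\omega^2}\, \frac{Q_* \bar{\Lambda} + \bar{C}}{\rho}\, \bar{e} \sqrt{\varepsilon_\perp V} \, .
    \label{eq:error_general}
\end{align}
This holds for every direction and polarization, so by the triangle inequality the same bound holds for $|\avg{K_\text{exact}}^{1/2} - \avg{K}^{1/2}|$. The correction is small because $\bar{\Lambda}/\rho$ is of order the squared ratio of the speeds of sound and light.

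The parameters in Table~\ref{tab:parameters} give $\bar{C} = 357$~GPa, $\bar{\Lambda} = 2(e_{15}^2 + e_{22}^2)/\varepsilon_\perp = 102$~GPa, $\bar{e}^2 = 2e_{15}^2 + e_{33}^2 = 3.3 \times 10^{12}$~Pa, and $\rho = 4.2 \times 10^{20}$~Pa. With $\bar{c} = 8.7$~km/s and $A/V = 2/d + 2/R = 403\ \text{m}^{-1}$, we find $\delta = 2.3 \times 10^{-4}$ and $Q_* \approx Q_\text{c} + 0.02\, Q_\text{p}$. The $\bar{C}$ term is negligible, and the right side of Eq.~\eqref{eq:error_general} is $2.9 \times 10^{-3}\, Q_* \sqrt{V \cdot \text{Pa}}$. Dividing by $\avg{K}^{1/2} \geq 6.5 \times 10^4 \sqrt{V \cdot \text{Pa}}$ from App.~\ref{app:form_factors} gives Eq.~\eqref{eq:error_main}.

\section{Ceiling on Magnetic Conversion}
\label{app:ceiling}

Here we prove Eq.~\eqref{eq:ceiling}. The argument bounds a Fourier transform restricted to a sphere, in the manner of Agmon and H\"ormander~\cite{AgmonHormander}. Let the static field be $B(\vec{x})\, \hat{\vec{z}}$ with $|B| \leq B_0$, and let the mode field $\vec{b}$ vanish for $r > R_\text{b}$. The walls and any dielectrics are at rest in the TT frame, and are neither magnetic nor piezoelectric. The only coupling is then $\delta H = \int h^{zj} B\, b^j$, and $2U = \|\vec{b}\|^2$.

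Define $\vec{v} = B\, \vec{b}$ and $\tilde{\vec{v}}(\vec{q}) = \int d^3\vec{x}\, \vec{v}\, e^{i\vec{q}\cdot\vec{x}}$. The integral in Eq.~\eqref{eq:K_def} is $2 \hat{h}^{zj} \tilde{v}^j$, which equals $-\sqrt{2} \sin\theta\, \tilde{v}^\theta$ for the $+$ polarization and $-\sqrt{2} \sin\theta\, \tilde{v}^\phi$ for the $\times$ polarization. With $q_z = \omega\cos\theta$ and $q_\perp = \omega\sin\theta$,
\begin{align}
    \avg{K} \leq \frac{1}{\|\vec{b}\|^2} \int_{-\omega}^{\omega} \frac{dq_z}{2\omega}\, \frac{q_\perp^2}{\omega^2} \int_0^{2\pi} \frac{d\phi}{2\pi}\, |\tilde{\vec{v}}|^2 \, .
    \label{eq:ceiling_start}
\end{align}
Expand the Cartesian components of $\int dz\, \vec{v}\, e^{i q_z z}$ as $\sum_m \vec{v}_m(r, q_z)\, e^{im\phi'}$. Then $\tilde{\vec{v}} = 2\pi \sum_m i^m e^{im\phi} \int_0^{R_\text{b}} J_m(q_\perp r)\, \vec{v}_m\, r\, dr$. Parseval's identity in $\phi$ and the Cauchy-Schwarz inequality in $r$ give
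\begin{align}
    \int_0^{2\pi} \frac{d\phi}{2\pi}\, |\tilde{\vec{v}}|^2 \leq \frac{2\pi I(q_\perp R_\text{b})}{q_\perp^2}\, P(q_z) \, , \qquad P(q_z) \equiv 2\pi \sum_m \int_0^{R_\text{b}} |\vec{v}_m|^2\, r\, dr \, .
\end{align}
The factors of $q_\perp^2$ cancel in Eq.~\eqref{eq:ceiling_start}, and $I(q_\perp R_\text{b}) \leq I(\omega R_\text{b})$. Plancherel's theorem in $z$ gives $\int dq_z\, P \leq 2\pi \|\vec{v}\|^2 \leq 2\pi B_0^2 \|\vec{b}\|^2$, and Eq.~\eqref{eq:ceiling} follows.

To evaluate $I$, let $I_m(X) = \int_0^X J_m^2\, \xi\, d\xi$. The Bessel recurrences imply $I_{m-1} - I_{m+1} = 2m J_m^2(X) \geq 0$ for $m \geq 1$, so the maximum is attained at $m = 0$ or $m = 1$, where
\begin{align}
    I_0(X) = \frac{X^2}{2} \left[ J_0^2(X) + J_1^2(X) \right] \, , \qquad I_1(X) = I_0(X) - X J_0(X) J_1(X) \, .
\end{align}
For $R_\text{b} = 5$~cm at 4~GHz, $X = 4.19$, $I_0 = 1.42$, and $I_1 = 1.20$.

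As a check, apply the bound to the TM$_{010}$ mode of a cylinder of length $L$, which has $X = 2.405$ and couples only to the $\times$ polarization. In the notation of Ref.~\cite{GravNet} it becomes $\avg{C_\text{GW}^\times} \leq \pi J_1^2(X)/\omega L$. For $L = 20$~cm and radii of 5~cm and 2~cm this is $0.088$ and $0.035$. The values in Table~III of Ref.~\cite{GravNet} are $0.08$ and $0.03$, so these cavities already come close to the ceiling for their radii.

\twocolumngrid
\end{document}
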